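\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Lie}{\mathfrak{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}

\title{Monotonicity and Vanishing in the Stable\\ Cohomology of Configuration Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a partition $\lambda$, the multiplicity of the irreducible $S_n$-representation indexed by $(n-|\lambda|,\lambda)$ in the $i$th cohomology of the space of $n$ distinct ordered points in the plane takes a constant value $d_i(\lambda)$ for large $n$. We prove both of Geisler's conjectures on these stable multiplicities. For nonempty $\lambda$ the sequence $d_i(\lambda)$ is non-decreasing in $i$, and it is nonzero by degree $|\lambda|$, with a single column the only shape to take that long. In fact the growth is strict from the first nonzero term on when $|\lambda|\geq 2$, and we bound the degree of that term sharply on both sides by the asymmetry of the diagram of $\lambda$. The proofs identify the Euler product for squarefree polynomials with the character of a free graded-commutative algebra, which carries a derivation injective on its augmentation ideal.
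\end{abstract}

\section{Introduction}

How often does a given irreducible representation of the symmetric group occur in the cohomology of the space $\PConf_n(\CC)$ of $n$ distinct ordered points in the plane? Write $V(\lambda)$ for the irreducible $S_n$-representation whose diagram is $\lambda$ with a long row placed on top. For large $n$ we have
\begin{equation}\label{eqn low}
\begin{aligned}
H^1(\PConf_n(\CC),\CC)&\cong V(\emptyset)\oplus V(1)\oplus V(2),\\
H^2(\PConf_n(\CC),\CC)&\cong V(1)^{2}\oplus V(2)^{2}\oplus V(1,1)^{2}\oplus V(3)\oplus V(2,1)^{2}\oplus V(3,1).
\end{aligned}
\end{equation}
Church and Farb \cite{CF} showed that every degree has such a decomposition independent of large $n$. The multiplicity of $V(\lambda)$ in degree $i$ is then called the \emph{stable multiplicity} $d_i(\lambda)$, and Farb \cite{Farb} asked for these numbers.

Counting squarefree polynomials over finite fields leads to a generating function for them \cite{CEF,Fulman,Chen}. That formula is an alternating sum with rational coefficients, and it does not make evident even that $d_i(\lambda)\geq 0$. Geisler \cite{Geisler} used it to compute $d_i(\lambda)$ for $|\lambda|\leq 23$ and $i\leq 50$, and made two conjectures about a nonempty partition $\lambda$ of $k$. The first \cite[Conj.~1.1]{Geisler} is that $d_i(\lambda)$ is non-decreasing in $i$. The second \cite[Conj.~1.2]{Geisler} is that the \emph{initial degree}
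\[
i_0(\lambda):=\min\{i: d_i(\lambda)\neq 0\}
\]
is at most $k$, with equality exactly when $\lambda=(1^k)$. We prove stronger forms of both.

\begin{thm}[Monotonicity]\label{thm mono}
Let $\lambda$ be a nonempty partition.
\begin{enumerate}
\item For all $i\geq 0$ we have $d_{i+1}(\lambda)\geq d_i(\lambda)$.
\item If $|\lambda|\geq 2$, then $d_{i+1}(\lambda)>d_i(\lambda)$ for all $i\geq i_0(\lambda)$.
\item For all $i\geq 0$ we have $d_{i+1}(\lambda)\geq\sum_\mu d_i(\mu)$, where $\mu$ runs over the partitions obtained from $\lambda$ by removing one box.
\end{enumerate}
\end{thm}

Thus $d_i(\lambda)$ vanishes precisely for $i<i_0(\lambda)$. To locate this degree, let $\lambda'$ be the conjugate of $\lambda$, let $r$ be the number of boxes on its diagonal, and define the \emph{asymmetry} of $\lambda$ to be
\[
\delta(\lambda):=\sum_{j=1}^r|\lambda_j-\lambda'_j-1|.
\]

\begin{thm}[Initial degree]\label{thm initial}
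If $\lambda$ is a partition of $k\geq 1$, then
\[
\frac{k}{2}+\frac{\delta(\lambda)}{6}\;\leq\; i_0(\lambda)\;\leq\;\frac{k}{2}+\frac{\delta(\lambda)}{2},
\]
and $i_0(\lambda)\geq\max(\lambda_1',\lambda_1-1)$. In particular $i_0(\lambda)\leq k$, with equality if and only if $\lambda=(1^k)$.
\end{thm}

Each displayed bound is attained by partitions of arbitrarily large asymmetry. Both theorems come from a subtraction-free description of all the stable multiplicities (Theorem \ref{thm model}). We prove them in Section \ref{section proofs} and work out several families in Section \ref{section examples}, where we also treat configurations in $\RR^3$.

\section{Stable multiplicities}\label{section stable}

Let $\lambda$ be a partition of $k$. For $n\geq k+\lambda_1$, let $d_{i,n}(\lambda)$ be the multiplicity of the irreducible representation indexed by $(n-k,\lambda_1,\lambda_2,\ldots)$ in $H^i(\PConf_n(\CC),\CC)$. Then $d_i(\lambda)$ is the eventual value of $d_{i,n}(\lambda)$. The following values are taken from \cite{Geisler}.

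\begin{center}
\begin{tabular}{c|rrrrr|c}
$\lambda$&$d_1$&$d_2$&$d_3$&$d_4$&$d_5$&$\delta(\lambda)$\\ \hline
$(1)$&1&2&2&2&2&1\\
$(2)$&1&2&3&6&9&0\\
$(1,1)$&0&2&5&6&7&2\\
$(2,1)$&0&2&7&16&30&1\\
$(1,1,1)$&0&0&3&9&15&3\\
$(3,1)$&0&1&6&19&46&0\\
$(1,1,1,1)$&0&0&0&5&17&4\\
$(3,3)$&0&0&1&4&20&0\\
$(5,4)$&0&0&0&0&1&3
\end{tabular}
\end{center}

\noindent The first row shows why Theorem \ref{thm mono}(2) excludes $|\lambda|=1$. The initial values $1,2,3,5$ for single columns are partition numbers, which we explain in Section \ref{sec columns}.

The qualitative results closest to ours are Geisler's \cite[Thms.~A--C]{Geisler}: for $k\geq1$ one has $i_0(\lambda)\geq k/2$ and $i_0(\lambda)\geq\lambda'_1$, and $d_i(\lambda)$ is asymptotic to an explicit positive multiple of $i^{k-1}$ as $i\to\infty$.

It is convenient to collect the $d_i(\lambda)$ in one series. Let $s_\lambda$ and $p_j$ denote the Schur and power sum symmetric functions. We use formal sums of symmetric functions whose coefficients are Laurent series in $z$. For such a sum $F$, let $p_j[F]$ be the result of substituting $p_m\mapsto p_{jm}$ and $z\mapsto z^j$. When $F$ has no term of degree zero as a symmetric function, put
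\[
\Exp(F):=\exp\Big(\sum_{j\geq 1}\frac{p_j[F]}{j}\Big).
\]
The necklace polynomials $M_j(q)=\frac1j\sum_{e\mid j}\mu(j/e)q^e$ satisfy $\prod_j(1-u^j)^{M_j(q)}=1-qu$, and hence
\begin{equation}\label{eqn sf}
\prod_{j\geq1}(1+u^j)^{M_j(q)}=\frac{1-qu^2}{1-qu}.
\end{equation}

We need two known formulas. The first is due to Lehrer \cite{Lehrer}, and is equivalent to the count of squarefree polynomials by factorization type in \cite[Prop.~4.1]{CEF}. With $\ch$ denoting the Frobenius characteristic, it reads
\begin{equation}\label{eqn lehrer}
\sum_{n,i\geq 0}(-z)^i\ch H^i(\PConf_n(\CC),\CC)=\prod_{j\geq 1}(1+z^jp_j)^{M_j(1/z)}.
\end{equation}
The second \cite[I.7, Ex.~14]{Mac} says that if $n\geq|\lambda|+\lambda_1$ and $\sigma\in S_n$ has $m_j$ cycles of length $j$, then the trace of $\sigma$ on $V(\lambda)$ is the coefficient of $s_\lambda$ in
\begin{equation}\label{eqn charpoly}
\Exp(-p_1)\prod_{j\geq1}(1+p_j)^{m_j}.
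\end{equation}
Together they give the following form of Chen's formula \cite[(2.11)]{Chen}. We include the derivation because we reuse it in Section \ref{sec R3}.

\begin{prop}[Chen]\label{prop chen}
We have
\[
\sum_{\lambda,\,i}d_i(\lambda)(-z)^is_\lambda=(1-z)\Exp(-p_1)\prod_{j\geq1}\Big(1+\frac{z^jp_j}{1+z^j}\Big)^{M_j(1/z)}.
\]
\end{prop}

\begin{proof}
Recall that $\ch\chi=\frac1{n!}\sum_{\sigma}\chi(\sigma)\prod_jp_j^{m_j(\sigma)}$. Substitute $p_j\mapsto x^j(1+p_j)$ in \eqref{eqn lehrer} and multiply by $\Exp(-p_1)$. By \eqref{eqn charpoly}, the coefficient of $x^n(-z)^is_\lambda$ on the left is $d_{i,n}(\lambda)$ for large $n$. By \eqref{eqn sf}, the right side becomes
\[
\frac{1-zx^2}{1-x}\,\Exp(-p_1)\prod_{j\geq1}\Big(1+\frac{z^jx^jp_j}{1+z^jx^j}\Big)^{M_j(1/z)}.
\]
Since $z^{jm}\binom{M_j(1/z)}{m}$ is a polynomial in $z$, the coefficient of $(-z)^is_\lambda$ here has the form $f(x)/(1-x)$ with $f$ a polynomial. Its coefficient of $x^n$ equals $f(1)$ for large $n$.
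\end{proof}

\section{A Lie model for the stable cohomology}\label{section model}

We now build a graded algebra whose character is the product in Proposition \ref{prop chen}. All constructions are polynomial functors of a complex vector space $E$, so they are direct sums of Schur functors $\Sch_\lambda E$, with characters $s_\lambda$. We call $|\lambda|$ the \emph{weight} of $\Sch_\lambda E$, and reserve the word \emph{degree} for an additional grading $U=\bigoplus_iU^i$. Write
\[
\ch_tU:=\sum_it^i\ch U^i,\qquad [U]:=\ch_{-z}U.
\]
Let $\Sym(U)$ be the free graded-commutative algebra on $U$, which is symmetric on the even degrees and exterior on the odd degrees. If $U$ has no part of weight zero, then $[\Sym(U)]=\Exp([U])$. Ordinary symmetric and exterior powers are written $S^m$ and $\Lambda^m$.

Let $W=W^1\oplus W^2\oplus\cdots$ consist of one copy of $E$ in each positive degree. Let $\Lie$ be the free graded Lie algebra on $W$. It is the subspace of the tensor algebra $T(W)$ generated by $W$ under the bracket $[u,v]=uv-(-1)^{\deg u\deg v}vu$. Discard $\Lie^1=W^1$ and lower all other degrees by one, setting
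\[
G:=\bigoplus_{i\geq1}G^i,\qquad G^i:=\Lie^{i+1},\qquad A:=\Sym(G).
\]

\begin{thm}[Lie model]\label{thm model}
For every $i\geq0$, with $A^{-1}=0$, there is an isomorphism of polynomial functors
\[
\bigoplus_\lambda(\Sch_\lambda E)^{\oplus d_i(\lambda)}\cong A^i\oplus A^{i-1}.
\]
\end{thm}

\begin{proof}
Put $Y=[W]=-zp_1/(1+z)$, so that $p_j[Y]=-z^jp_j/(1+z^j)$. The graded Poincar\'e--Birkhoff--Witt theorem \cite{MM} gives $\Sym(\Lie)\cong T(W)$, hence $\Exp([\Lie])=1/(1-Y)$. Taking logarithms and applying M\"obius inversion,
\[
[\Lie]=-\sum_{m\geq1}\frac{\mu(m)}{m}\log(1-p_m[Y]).
\]
It follows that
\[
\log\Exp(-z^{-1}[\Lie])=\sum_{e,m\geq1}\frac{\mu(m)z^{-e}}{em}\log(1-p_{em}[Y])
=\sum_{j\geq1}M_j(1/z)\log(1-p_j[Y]).
\]
By construction $[G]=-z^{-1}[\Lie]-p_1$. Therefore
\[
[A]=\Exp(-p_1)\prod_{j\geq1}\Big(1+\frac{z^jp_j}{1+z^j}\Big)^{M_j(1/z)}.
\]
Setting $t=-z$ in Proposition \ref{prop chen} now gives
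\begin{equation}\label{eqn model}
\sum_{\lambda,\,i}d_i(\lambda)t^is_\lambda=(1+t)\ch_tA,
\end{equation}
and polynomial functors are determined by their characters.
\end{proof}

\begin{example}
We have $G^1=E\oplus S^2E$ and $G^2=E\oplus E^{\otimes2}\oplus\Sch_{(2,1)}E$. Thus $A^1=G^1$, while
\[
A^2=G^2\oplus\Lambda^2G^1=G^2\oplus\Lambda^2E\oplus(E\otimes S^2E)\oplus\Sch_{(3,1)}E.
\]
Decomposing $A^1\oplus A^0$ and $A^2\oplus A^1$ recovers \eqref{eqn low}.
\end{example}

Theorem \ref{thm model} is a stable counterpart of Cohen's description \cite{Cohen} of the homology of all the spaces $\PConf_n(\CC)$, in which the Lie algebra is generated by $W^1$ alone; see also \cite{SW,HR}. The extra generators are those produced by Lazard elimination \cite[Ch.~0]{Reut}. If one adjoins to $W^1$ a generator $y$ standing for an unlabelled point, the ideal generated by $W^1$ is free on the spaces $(\operatorname{ad}y)^mW^1$, and the operator $D$ below corresponds to $\operatorname{ad}y$. Packaging twisted stable cohomology by Schur functors of a space of labels is also an established device; see \cite{RW}. Our proofs do not depend on these interpretations.

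\section{Monotonicity and the initial degree}\label{section proofs}

Let $a_i(\lambda)$ be the multiplicity of $\Sch_\lambda E$ in $A^i$. Then $d_i(\lambda)=a_i(\lambda)+a_{i-1}(\lambda)$, and $i_0(\lambda)$ is the first degree in which $\Sch_\lambda E$ occurs in $A$. We factor $A$ in two ways, by sorting its generators first by weight and then by the difference between degree and weight.

\subsection{Sorting by weight}

Let $G(a)$ be the part of $G$ of weight $a$, and put $I_a=\bigoplus_{b\geq1}\Sym^b(G(a))$. Then
\begin{equation}\label{eqn weight}
A=\bigoplus_SA_S,\qquad A_S:=\bigotimes_{a\in S}I_a,
\end{equation}
where $S$ runs over the finite sets of positive integers. We call a series \emph{positive} if its coefficient of every $t^is_\lambda$ is non-negative. Products of positive series are positive.

\begin{lem}\label{lem D}
For each $a\geq1$, the series $C_a:=(1-t)\ch_tI_a$ is positive.
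\end{lem}

\begin{proof}
Let $D:W^m\to W^{m+1}$ be the identity map of $E$, and extend it to a graded derivation of $T(W)$ of degree one. It preserves $\Lie$ and the weight, so it induces a degree one map $G(a)\to G(a)$, natural in $E$.

The square of an odd derivation is an even derivation. Identify $W^{\otimes a}$ with
\[
E^{\otimes a}\otimes y_1\cdots y_a\,\CC[y_1,\ldots,y_a],
\]
where the exponent of $y_j$ records the degree of the $j$th factor. Then $D^2$ acts as multiplication by $y_1^2+\cdots+y_a^2$, which is injective. Hence $G(a)$ is a torsion-free graded $\CC[u]$-module, with $u$ acting by $D^2$. As its degrees are bounded below, it is a free $\CC[u]$-module.

Now extend $D:G(a)\to G(a)$ to a graded derivation $\widetilde D$ of $\Sym(G(a))$. Its square is the even derivation extending $D^2$. For $b\geq1$, graded symmetrization embeds $\Sym^b(G(a))$ in $G(a)^{\otimes b}$, which is a free module over $\CC[u_1,\ldots,u_b]$. Under this embedding $\widetilde D^2$ acts as multiplication by $u_1+\cdots+u_b$. So $\widetilde D^2$, and therefore $\widetilde D$, is injective on $I_a$. The series $C_a$ is the character of the cokernel of $\widetilde D$ on $I_a$.
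\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mono}(1)]
For nonempty $S$, Lemma \ref{lem D} shows that
\begin{equation}\label{eqn diff}
(1-t)\ch_tA_S=\frac{1}{(1-t)^{|S|-1}}\prod_{a\in S}C_a
\end{equation}
is positive. The remaining summand $A_\emptyset=\CC$ has weight zero. Hence $a_i(\lambda)$ is non-decreasing in $i$ for nonempty $\lambda$, and so is $d_i(\lambda)=a_i(\lambda)+a_{i-1}(\lambda)$.
\end{proof}

Hersh and Reiner \cite[Thm.~1.1]{HR} proved that the decomposition of $H^i(\PConf_n(\CC),\CC)$ is stable for $n\geq3i+1$. By \eqref{eqn model} the trivial representation occurs stably only in degrees $0$ and $1$. We obtain the following statement about a fixed number of points.

\begin{cor}
If $i\geq2$ and $n\geq3i+4$, then $H^i(\PConf_n(\CC),\CC)$ is isomorphic to an $S_n$-subrepresentation of $H^{i+1}(\PConf_n(\CC),\CC)$.
\end{cor}

\subsection{Sorting by excess}

The \emph{excess} of a homogeneous element of $A$ is its degree minus its weight. It is additive under products. A bracket of elements of $W^{m_1},\ldots,W^{m_a}$, viewed in $G$, has excess $\sum_j(m_j-1)-1\geq-1$. Split $G=G_-\oplus G_0\oplus G_+$ into the parts of excess $-1$, excess $0$, and positive excess. Then
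\begin{equation}\label{eqn excess}
A=\Sym(G_-)\otimes\Sym(G_0)\otimes\Sym(G_+).
\end{equation}

Let $L=\bigoplus_{a\geq1}L_a$ be the free graded Lie algebra on $W^1$, where $L_a$ has weight and degree $a$. Then $G_-$ consists of the spaces $L_a$ for $a\geq2$, each moved to degree $a-1$. The bracket of odd elements is symmetric, so $L_2=S^2E$. The space $L_3$ is a nonzero quotient of $E\otimes S^2E$ in which $[v,[v,v]]=0$, so $L_3=\Sch_{(2,1)}E$. In general $L_{a+1}=[W^1,L_a]$ is a quotient of $E\otimes L_a$.

\begin{lem}\label{lem tensor}
There is a graded functor $G_0'$ such that $\Sym(G_0)\cong T(W^1)\otimes\Sym(G_0')$ as graded functors. In particular $\Sym(G_0)$ contains $E^{\otimes m}$ in degree $m$ for every $m\geq0$.
\end{lem}

\begin{proof}
The weight $a$ part of $G_0$ has degree $a$. It is spanned by the brackets with one letter from $W^2$ and $a-1$ letters from $W^1$. By the Jacobi identity it is the image of
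\[
E^{\otimes a}\longrightarrow\Lie,\qquad v_1\otimes\cdots\otimes v_a\longmapsto[v_1,[v_2,\ldots,[v_{a-1},Dv_a]\ldots]],
\]
where $v_j\in W^1$. In the expansion of this bracket in $T(W)$, the only term that ends with a letter of $W^2$ is $v_1\cdots v_{a-1}\,Dv_a$. So the map is injective, and $G_0\cong\bigoplus_{a\geq1}(W^1)^{\otimes a}$ as graded functors.

The right side contains $L$. By complete reducibility $G_0\cong L\oplus G'_0$ for some $G'_0$, and $\Sym(L)\cong T(W^1)$ by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm mono}(3)]
We have $\ch_tT(W^1)=1/(1-tp_1)$. By \eqref{eqn excess} and Lemma \ref{lem tensor}, the series $(1-tp_1)(1+t)\ch_tA$ is positive. By \eqref{eqn model} and Pieri's rule, its coefficient of $t^{i+1}s_\lambda$ is $d_{i+1}(\lambda)-\sum_\mu d_i(\mu)$.
\end{proof}

We use three consequences of the Littlewood--Richardson rule. Every constituent of $\Sch_\mu E\otimes\Sch_\nu E$ has a diagram containing $\mu$. That diagram has at most $\mu_1+\nu_1$ columns and at most $\mu_1'+\nu_1'$ rows. Conversely, if $\mu\subseteq\lambda$, then $\Sch_\lambda E$ occurs in $\Sch_\mu E\otimes E^{\otimes(|\lambda|-|\mu|)}$.

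\begin{prop}\label{prop exact}
Let $g(\lambda)$ be the largest $g\geq0$ for which $\Sym^g(G_-)$ has a constituent $\Sch_\mu E$ with $\mu\subseteq\lambda$. Then
\[
i_0(\lambda)=|\lambda|-g(\lambda).
\]
\end{prop}

\begin{proof}
Suppose $\Sch_\lambda E$ occurs in degree $i$ in $\Sym^g(G_-)\otimes\Sym(G_0)\otimes\Sym(G_+)$. Its excess is at least $-g$, so $i\geq|\lambda|-g$. Moreover $\lambda$ contains the diagram of a constituent of $\Sym^g(G_-)$, so $g\leq g(\lambda)$.

Conversely, take $g=g(\lambda)$ and $\mu$ as in the definition. By Lemma \ref{lem tensor}, the space $\Sym^g(G_-)\otimes\Sym(G_0)$, which has excess $-g$, contains $\Sch_\mu E\otimes E^{\otimes(|\lambda|-|\mu|)}$. So it contains $\Sch_\lambda E$ in degree $|\lambda|-g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm initial}]
Write $\lambda=(\alpha_1,\ldots,\alpha_r\mid\beta_1,\ldots,\beta_r)$ in Frobenius notation, so $\alpha_j=\lambda_j-j$ and $\beta_j=\lambda'_j-j$. Put
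\[
J=\sum_{j=1}^r\min(\alpha_j,\beta_j+1).
\]
Since $k=\sum_j(\alpha_j+\beta_j+1)$, we have $k-2J=\delta(\lambda)$.

The generators of weight two in $G_-$ form a copy of $S^2E$ in degree one. Their products are described by Littlewood's formula \cite[I.8, Ex.~6]{Mac},
\begin{equation}\label{eqn littlewood}
\Lambda^u(S^2E)\cong\bigoplus_{\substack{\gamma_1>\cdots>\gamma_s>0\\ \gamma_1+\cdots+\gamma_s=u}}\Sch_{(\gamma_1,\ldots,\gamma_s\,\mid\,\gamma_1-1,\ldots,\gamma_s-1)}E.
\end{equation}
The diagram indexed by $\gamma$ lies in $\lambda$ if and only if $s\leq r$ and $\gamma_j\leq\min(\alpha_j,\beta_j+1)$ for all $j\leq s$. These minima are strictly decreasing, so the nonzero ones themselves form an admissible $\gamma$. Thus $J$ is the largest $u$ for which $\Lambda^u(S^2E)$ has a constituent whose diagram lies in $\lambda$. In particular $g(\lambda)\geq J$, and Proposition \ref{prop exact} gives
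\[
i_0(\lambda)\leq k-J=\frac k2+\frac{\delta(\lambda)}2.
\]

For the lower bounds, put $g=g(\lambda)$ and choose $\mu\subseteq\lambda$ with $\Sch_\mu E$ in $\Sym^g(G_-)$. Then $\Sch_\mu E$ occurs in some product
\[
\Lambda^u(S^2E)\otimes L_{b_1}\otimes\cdots\otimes L_{b_{g-u}},\qquad b_1,\ldots,b_{g-u}\geq3.
\]
The diagram $\mu$ contains that of a constituent of $\Lambda^u(S^2E)$, so $u\leq J$. Comparing weights gives $2u+3(g-u)\leq k$. Hence $g\leq(k+J)/3$, and
\[
i_0(\lambda)\geq\frac{2k-J}{3}=\frac k2+\frac{\delta(\lambda)}6.
\]

For $b\geq3$ the space $L_b$ is a quotient of $E^{\otimes(b-3)}\otimes\Sch_{(2,1)}E$, so its constituents have at most $b-1$ rows and at most $b-1$ columns. By \eqref{eqn littlewood}, those of $\Lambda^u(S^2E)$ have at most $u$ rows and at most $u+1$ columns. Adding these bounds gives $\mu'_1\leq|\mu|-g$ and $\mu_1\leq|\mu|-g+1$. Since $\lambda$ is obtained from $\mu$ by adding $k-|\mu|$ boxes, both $\lambda_1'$ and $\lambda_1-1$ are at most $k-g=i_0(\lambda)$.

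Finally, if $\lambda\neq(1^k)$ then $\alpha_1\geq1$, so $J\geq1$ and $i_0(\lambda)\leq k-1$. If $\lambda=(1^k)$, then $k=\lambda_1'\leq i_0(\lambda)\leq k$.
\end{proof}

\subsection{Strict growth}

The remaining assertion uses both factorizations. Call the sum of the spaces $A_S$ in \eqref{eqn weight} with $|S|\geq2$ the \emph{mixed part} of $A$. It is spanned by the monomials that involve generators of at least two different weights.

\begin{proof}[Proof of Theorem \ref{thm mono}(2)]
Put $k=|\lambda|$, $g=g(\lambda)$ and $i_0=i_0(\lambda)=k-g$. We have
\[
d_{i+1}(\lambda)-d_i(\lambda)=a_{i+1}(\lambda)-a_{i-1}(\lambda).
\]
For $i=i_0$ this is positive, because $a_{i_0+1}(\lambda)\geq a_{i_0}(\lambda)>0=a_{i_0-1}(\lambda)$. It remains to treat $i\geq i_0+1$.

Suppose first that $k\geq3$. We claim that $\Sch_\lambda E$ occurs in the mixed part in some degree at most $i_0+2$. Let $F\subseteq G_+$ be the copy of $E$ coming from $W^3$. It has weight one and excess one.

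If $g\leq1$, multiply $F$ by the generators of weight $k-1\geq2$ in $G_0$. By the proof of Lemma \ref{lem tensor}, this gives a copy of $E^{\otimes k}$ in the mixed part, in degree $k+1\leq i_0+2$.

If $g\geq2$, note that $\Sym^g(G_-)$ is a quotient of $\Sym^{g-1}(G_-)\otimes G_-$. So $\Sym^{g-1}(G_-)$ has a constituent $\Sch_\nu E$ with $\nu\subseteq\lambda$ and $|\nu|\leq k-2$. Then $\Sch_\lambda E$ occurs in
\[
\Sch_\nu E\otimes E^{\otimes(k-|\nu|-1)}\otimes F\subseteq\Sym^{g-1}(G_-)\otimes\Sym(G_0)\otimes F,
\]
in degree $k-(g-1)+1=i_0+2$. Every monomial on the right involves a generator of weight one and a generator of weight at least two. This proves the claim.

By the claim, there is a set $S$ with $|S|\geq2$ such that $\prod_{a\in S}C_a$ contains a term $t^js_\lambda$ with $j\leq i_0+2$. For this $S$, the series \eqref{eqn diff} contains $t^ms_\lambda$ for every $m\geq j$. The series \eqref{eqn diff} for all other nonempty sets are positive. So for $i\geq i_0+1$ we get $a_{i+1}(\lambda)>a_i(\lambda)\geq a_{i-1}(\lambda)$, as required.

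Now let $k=2$. The weight two part of $A$ is $\Sym^2(G(1))\oplus G(2)$, and $G(1)$ has one copy of $E$ in each positive degree. In degree $i\geq1$, products of two generators of distinct degrees contribute $\lfloor(i-1)/2\rfloor$ copies of $E^{\otimes2}$. Brackets $[W^m,W^{m'}]$ with $m<m'$ and $m+m'=i+1$ contribute $\lfloor i/2\rfloor$ more. There is exactly one further term, in which the two degrees are equal, and it is $S^2E$ or $\Lambda^2E$. Thus $a_i(\lambda)\in\{i-1,i\}$ for $i\geq1$, which gives $a_{i+1}(\lambda)>a_{i-1}(\lambda)$ for all $i\geq2$.
\end{proof}

\section{Examples}\label{section examples}

Theorem \ref{thm model} and Proposition \ref{prop exact} involve plethysms, so they do not amount to a tableau rule for every $d_i(\lambda)$. They do give explicit answers for several families.

\subsection{Sharpness of the bounds}

For a hook $\lambda=(\alpha+1,1^\beta)$, the upper bound in Theorem \ref{thm initial} is
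\[
k-\min(\alpha,\beta+1)=\max(\beta+1,\alpha)=\max(\lambda_1',\lambda_1-1).
\]
This is also a lower bound, so every hook attains the upper bound.

For $\lambda=(2m+3,m+3)$ we have $k=3m+6$ and $\delta(\lambda)=3m$, so the lower bound is $2m+3$. The space $\Lambda^3(S^2E)\otimes S^m(\Sch_{(2,1)}E)$ lies in $\Sym^{m+3}(G_-)$. It contains a highest weight vector of weight $(3,3)+m(2,1)=\lambda$, namely a product of highest weight vectors. Hence $g(\lambda)\geq m+3$ and $i_0(\lambda)=2m+3$. The last two rows of the table in Section \ref{section stable} are the cases $m=0$ and $m=1$. Thus neither of the constants $\frac16$ and $\frac12$ can be improved.

\subsection{Typical partitions}

By Theorem \ref{thm initial}, a sequence of partitions satisfies $i_0(\lambda)\sim|\lambda|/2$ if and only if $\delta(\lambda)=o(|\lambda|)$. This is the usual behavior. The asymmetry of $\lambda\vdash k$ is at most $\sqrt k$ plus the area of the symmetric difference of the diagrams of $\lambda$ and $\lambda'$. After rescaling to area one, the diagram of a uniformly random partition of $k$ converges in probability to a region of area one that is symmetric in the diagonal \cite{Vershik}. Therefore $i_0(\lambda)/k\to\frac12$ in probability. For most partitions the initial degree is about half of the conjectured bound $k$.

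\subsection{Exterior powers of the standard representation}\label{sec columns}

The family $V(1^k)$ first appears in degree $k$. We show that $d_k(1^k)$ is the number of partitions of $k$.

As in the proof of Theorem \ref{thm initial}, no constituent of $\Sym^g(G_-)$ with $g\geq1$ is a single column. So $d_k(1^k)$ is the multiplicity of $\Lambda^kE$ in $\Sym(G_0)$. The weight $k$ part of $\Sym(G_0)$ has one summand $\bigotimes_a\Sym^{b_a}(E^{\otimes a})$ for each partition $(1^{b_1}2^{b_2}\cdots)$ of $k$, where $E^{\otimes a}$ has degree $a$.

Under Schur--Weyl duality this summand is induced from the subgroup $\prod_aS_{b_a}$ of $S_k$ that permutes blocks of equal length. The inducing character is $\prod_a\mathrm{sgn}^a$, which is the restriction of the sign character of $S_k$. By Frobenius reciprocity each summand contains $\Lambda^kE$ exactly once.

\subsection{Configurations in $\RR^3$}\label{sec R3}

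Let $e_i(\lambda)$ be the stable multiplicity of $V(\lambda)$ in $H^{2i}(\PConf_n(\RR^3),\CC)$. Hyde \cite{Hyde} showed that the average of a class function $P$ of $S_n$ over the factorization types of all monic degree $n$ polynomials in $\FF_q[x]$ is $\sum_i\langle P,H^{2i}(\PConf_n(\RR^3),\CC)\rangle q^{-i}$. So the $e_i(\lambda)$ are the coefficients of the limiting average of the character of $V(\lambda)$. An equivalent form of this result (see also \cite[Thm.~2.7]{HR}) is
\begin{equation}\label{eqn hyde}
\sum_{n,i\geq0}z^i\ch H^{2i}(\PConf_n(\RR^3),\CC)=\prod_{j\geq1}(1-z^jp_j)^{-M_j(1/z)}.
\end{equation}

\begin{thm}
For nonempty $\lambda$, the sequence $e_i(\lambda)$ is non-decreasing in $i$.
\end{thm}

\begin{proof}
Apply the substitution from Proposition \ref{prop chen} to \eqref{eqn hyde}. The factor $(1-zx^2)/(1-x)$ is replaced by $1/(1-x)$, and we obtain
\[
\sum_{\lambda,\,i}e_i(\lambda)z^is_\lambda=\Exp(-p_1)\prod_{j\geq1}\Big(1-\frac{z^jp_j}{1-z^j}\Big)^{-M_j(1/z)}.
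\]
Form $\Lie$, $G$ and $A$ from $W$ as before, but with the ordinary free Lie algebra and the ordinary symmetric algebra. Now $Y=\ch_zW=zp_1/(1-z)$ and $\ch_zG=z^{-1}\ch_z\Lie-p_1$. The calculation in the proof of Theorem \ref{thm model} identifies the right side with $\ch_zA$.

The ordinary derivation extending $D:W^m\to W^{m+1}$ acts on $W^{\otimes a}$ as multiplication by $y_1+\cdots+y_a$. So $G$ is a free $\CC[u]$-module, with $u$ acting by $D$. The induced derivation of $A$ acts on $S^bG\subseteq G^{\otimes b}$ as multiplication by $u_1+\cdots+u_b$. It has degree one, is natural in $E$, and is injective for $b\geq1$.
\end{proof}

Strict growth fails in this setting, since $e_1(1,1)=e_2(1,1)=1$.

\end{document}
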